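\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem*{conj*}{Conjecture}
\newtheorem{alphathm}{Theorem}
\renewcommand{\thealphathm}{\Alph{alphathm}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\vphi}{\varphi}
\newcommand{\eps}{\varepsilon}
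\newcommand{\eig}{\mathrm{eig}}

\begin{document}

\title{Free products of injective von Neumann algebras which are not free Araki--Woods factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We show that if a free product of three or more injective von Neumann algebras is a free Araki--Woods factor, up to a finite-dimensional summand, then all of the states are almost periodic. The isomorphism is not assumed to preserve any state. The same holds for two algebras, unless one state is ergodic and the other is either ergodic or defined on $\C^2$. We settle those two cases under a weak form of asymptotic abelianness. Apart from what remains of them, this proves the ``only if'' half of a conjecture of Hartglass and Nelson. That half was known, by work of Houdayer, Shlyakhtenko and Vaes, when the centralizer of the free product state has no amenable direct summand.
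\end{abstract}

\section*{Introduction}

Dykema proved that a tracial free product of two non-trivial hyperfinite von Neumann algebras, other than $\C^2*\C^2$, is an interpolated free group factor up to a finite-dimensional summand \cite{Dyk93}. For non-tracial states the natural replacements for the free group factors are Shlyakhtenko's free Araki--Woods factors \cite{Shl97}, and one would like to know for which states Dykema's theorem has an analogue. Following work of Dykema, Houdayer and Ueda \cite{Dyk97,Hou07,Ued16}, Hartglass and Nelson gave a sufficient condition.

\begin{thm*}[\cite{HN}]
Let $(A,\phi)$ and $(B,\psi)$ have dimension at least two, with $\phi$ and $\psi$ not both tracial. Suppose that each is a countable direct sum of type $\mathrm{I}$ factors, diffuse infinite tensor products of finite-dimensional algebras with product states, and tensor products of type $\mathrm{I}$ factors with interpolated free group factors or almost periodic free Araki--Woods factors. Then $(A,\phi)*(B,\psi)$ is the direct sum of an almost periodic free Araki--Woods factor and a finite-dimensional algebra.
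\end{thm*}

All the states allowed in this theorem are almost periodic. In their closing remark, the authors proposed that this is the deciding property.

\begin{conj*}[\cite{HN}]
A free product of two injective von Neumann algebras is a free Araki--Woods factor, up to a finite-dimensional summand, exactly when both states are almost periodic.
\end{conj*}

Our subject is the necessity of almost periodicity. If the isomorphism is required to carry the free product state to the free quasi-free state, necessity follows from a theorem of Boutonnet and Houdayer \cite{BH16}. The conjecture makes no such requirement, and isomorphisms which must move the state do occur. For instance, Chakraborty showed that the free Araki--Woods factor of the regular representation is isomorphic to its free product with $L^\infty[0,1]$, although the two states have different centralizers \cite{Cha26}. The strongest earlier result is the following.

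\begin{thm*}[{\cite[Theorem 7.2]{HSV19}}]
Suppose that the centralizer of a free product of injective von Neumann algebras has no amenable direct summand, and that one of the states is not almost periodic. Then the free product is not isomorphic to a free Araki--Woods factor.
\end{thm*}

The hypothesis on the centralizer is used to locate the state by a spectral gap argument. Recall that a state is \emph{ergodic} if its centralizer is trivial. On the injective $\mathrm{III}_1$ factor $R_\infty$, the generic state is ergodic \cite{MV24}. For such a state $\phi$, the centralizer of $\phi*\psi$ is that of $\psi$ \cite{Ued11}. So the theorem above says nothing about:
\begin{itemize}
\item $(R_\infty,\phi)*(B,\psi)$ for any injective $B$, even $B=M_n(\C)$;
\item free products of copies of $R_\infty$ with ergodic states.
\end{itemize}
We give a different argument, which needs no centralizer at all once there are three free factors. All algebras have separable predual, and all states are faithful and normal.

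\begin{alphathm}\label{thm:A}
Let $(M,\omega)=*_{i\in I}(A_i,\phi_i)$ be a free product of at least two injective von Neumann algebras $A_i\neq\C$. If $|I|=2$, exclude the following two cases:
\begin{enumerate}
\item[\normalfont{(i)}] both states are ergodic;
\item[\normalfont{(ii)}] one state is ergodic and the other algebra is $\C^2$.
\end{enumerate}
If $M$ is isomorphic to the direct sum of a free Araki--Woods factor and a finite-dimensional algebra (possibly zero), then every $\phi_i$ is almost periodic.
\end{alphathm}

In particular there is no exception unless one of the algebras is $R_\infty$. The proof also works when only one of the two algebras is injective.

\begin{alphathm}\label{thm:B}
Let $A$ be injective, with a state $\phi$ that is not almost periodic. Let $(B,\psi)$ be any von Neumann algebra in which the eigenoperators of $\sigma^\psi$ span a space of dimension at least three. Then $(A,\phi)*(B,\psi)$ is not isomorphic to the direct sum of a free Araki--Woods factor and a finite-dimensional algebra.
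\end{alphathm}

Every algebra in the Hartglass--Nelson theorem other than $\C^2$ may serve as $B$ here. Hence no injective algebra with a non-almost periodic state can be added to their list. Finally, we treat cases (i) and (ii) under a commutation hypothesis.

\begin{alphathm}\label{thm:C}
Let $(A,\phi)$ and $(B,\psi)$ be injective, with $B\neq\C$ and $\phi$ ergodic. Suppose that $A$ has a $\sigma^\phi$-invariant von Neumann subalgebra $A_0\neq\C$ such that, for every finite $X\subset A_0$ and every $\eps>0$, the set
\[
\{s\in\R : \|[\sigma^\phi_s(x),y]\|_\phi<\eps\ \text{ for all }x,y\in X\}
\]
has positive upper density. Then $(A,\phi)*(B,\psi)$ is not isomorphic to a free Araki--Woods factor.
\end{alphathm}

This covers the classical ergodic states, namely the gauge-invariant quasi-free states on the CAR algebra whose covariance has no eigenvalues. One takes for $A_0$ the even subalgebra and applies Wiener's theorem. Cases (i) and (ii) remain open in general, and we do not address the other half of the conjecture.

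The key is to study how automorphisms close to the identity can move the free product state. An amenable group of automorphisms of a tree has a fixed vertex, edge, end or pair of ends, and a hyperbolic element fixes only two ends. Adams carried this picture over to equivalence relations \cite{Ada90}. We obtain a counterpart for the modular group from Mei and Ricard's free version of Cotlar's identity \cite{MR17}. Roughly, if a small automorphism moves the state, then every diffuse injective free factor must sit at one of the two ends of the Connes cocycle. Three such directions are therefore incompatible with any motion. On the other hand, a free Araki--Woods factor has enough small automorphisms to imitate the deformation of Houdayer and Ricard \cite{HR11}. A state which they do not move is, piece by piece, conjugate to the free quasi-free state. From that point on we argue as in \cite{HSV19} and apply \cite{BH16}.

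The paper is organized as follows. Section \ref{sec:prelim} fixes notation and lists the results we use. In Section \ref{sec:rigid} we prove the rigidity of the free product state. In Section \ref{sec:faw} we study arbitrary states on free Araki--Woods factors and prove the three theorems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

For sequences of vectors, $\zeta_n\approx\zeta_n'$ means $\|\zeta_n-\zeta_n'\|\to0$. Densities of subsets of $\R$ are taken along the intervals $[-S,S]$. Let $\omega$ be a state on $M$, with modular group $\sigma^\omega$, centralizer $M^\omega$ and implementing vector $\xi=\xi_\omega\in L^2(M)$. Put $\|x\|_\omega=\|x\xi\|$.

\begin{itemize}
\item $M_\eig$ is the $*$-algebra spanned by the eigenoperators of $\sigma^\omega$. The state is \emph{almost periodic} if $M_\eig$ is weakly dense. For $x\in M_\eig$, the formulas $L_x(m\xi)=xm\xi$ and $R_x(m\xi)=mx\xi$ define bounded operators.

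\item The \emph{diffuse part} of $M$ is the largest central projection $e$ such that $Me$ is diffuse. On the atomic algebra $M(1-e)$ every state is almost periodic. If $\omega$ is ergodic and $M\ne\C$, then $M_\eig=\C$ and $M$ is a $\mathrm{III}_1$ factor (see \cite{MV24}).

\item $\Aut(M)$ carries the topology of pointwise norm convergence on $M_*$. We write
\[
c^\theta_s=[D(\omega\circ\theta^{-1}):D\omega]_s .
\]
A \emph{test sequence} is a sequence $c_n=c^{\theta_n}_{s_n}$ in which $\theta_n\to\id$ and the times $s_n\in\R$ are arbitrary.

\item $\cM=M\rtimes_{\sigma^\omega}\R$ is the continuous core, with trace $\Tr$ and canonical unitaries $\lambda_s$. We put $\cD=\{\lambda_s:s\in\R\}''$. The trace-preserving expectation onto $\cD$ is given by $E_\cD(x\lambda_s)=\omega(x)\lambda_s$, and $xd\mapsto x\xi\otimes d$ identifies $L^2(\cM)$ with $L^2(M)\otimes L^2(\cD)$. Each $\theta\in\Aut(M)$ extends to a trace-preserving automorphism of $\cM$ with $\theta(\lambda_s)=c^\theta_s\lambda_s$ \cite[\S12]{HS90}. The extension depends continuously on $\theta$, so $\theta_n\to\id$ implies $\|\theta_n(y)-y\|_2\to0$ for $y\in\cM\cap L^2(\cM)$.
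\end{itemize}

\begin{lem}\label{lem:commute}
If $(c_n)$ is a test sequence and $x\in M_\eig$, then $xc_n\xi\approx c_nx\xi$.
\end{lem}

\begin{proof}
We may assume $\sigma_s^\omega(x)=e^{i\kappa s}x$. Put $\omega_n=\omega\circ\theta_n^{-1}$. Since $\theta_n(x)$ is an eigenoperator for $\omega_n$,
\[
\theta_n(x)\,c_n=c_n\,e^{-i\kappa s_n}\sigma^\omega_{s_n}(\theta_n(x)).
\]
Applied to $\xi$, the right side is within $\|\theta_n(x)-x\|_\omega$ of $c_nx\xi$. The state $\omega(c_n^*\,\cdot\,c_n)=\omega\circ\sigma^{\omega_n}_{-s_n}$ is within $2\|\omega-\omega_n\|$ of $\omega$, so also $(\theta_n(x)-x)c_n\xi\approx0$.
\end{proof}

\begin{defn}
A projection $e\in M^\omega$ is \emph{rigid} if for every test sequence $(c_n)$ there are scalars $\gamma_n$ with $ec_n\xi\approx\gamma_ne\xi$.
\end{defn}

If $e\neq0$, Lemma \ref{lem:commute} forces $|\gamma_n|\to1$. Therefore
\begin{equation}\label{eq:rigid}
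|\omega(qc_n)|\to\omega(q)\quad\text{for every projection $q\in M^\omega$ under a rigid projection.}
\end{equation}

\subsection{Free Araki--Woods factors}

We recall some facts from \cite{Shl97}. Let $U$ be an orthogonal representation of $\R$ on $H_\R$, and let $H$ be the complexification. The algebra $\Gamma=\Gamma(H_\R,U)''$ acts in standard form on $\cF=\C\Omega\oplus\bigoplus_{n\ge1}H^{\otimes n}$. It is generated by operators $\ell(\zeta)+\ell(\zeta)^*$, where $\ell(\zeta)$ is a left creation operator and $\zeta$ runs over a real subspace of $H$. The free quasi-free state $\vphi$ is the vector state of $\Omega$, and $\Delta_\vphi^{is}$ acts on $H^{\otimes n}$ as $U_s^{\otimes n}$, up to the sign convention for $s$. We write $N$ for the number operator on $\cF$.

Direct sums of representations correspond to free products. An orthogonal operator $g$ commuting with $U$ induces a $\vphi$-preserving automorphism, implemented by $\bigoplus_n g^{\otimes n}$. If $U$ is almost periodic and non-trivial, then $(\Gamma,\vphi)$ depends only on the group $\Lambda<\R^+$ generated by the eigenvalues, and is denoted $(T_\Lambda,\vphi_\Lambda)$. Its centralizer is a $\mathrm{II}_1$ factor, and its modular operator has point spectrum $\Lambda$.

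\subsection{Results from the literature}

\begin{thm}[\cite{BH16}]\label{thm:BH}
Let $\Gamma_{\mathrm{ap}}\subset\Gamma$ be the subalgebra associated with the almost periodic part of $U$. Every injective $\sigma^\vphi$-invariant von Neumann subalgebra of $\Gamma$ is contained in $\Gamma_{\mathrm{ap}}$. Moreover, $\Gamma^\vphi$ is the centralizer of $\vphi$ in $\Gamma_{\mathrm{ap}}$.
\end{thm}

We also use the following facts.
\begin{itemize}
\item A finite injective von Neumann algebra is hyperfinite \cite{Con76}.
\item A diffuse von Neumann algebra has a state with diffuse centralizer. In the semifinite case any state will do, and for type $\mathrm{III}$ see \cite[Theorem 11.1]{HS90}.
\item On a $\mathrm{III}_1$ factor, the unitary orbit of any state is norm dense in the set of normal states \cite{CS78}.
\item On a standard non-atomic probability space, every doubly stochastic operator is a weak limit of Koopman operators of invertible measure-preserving transformations \cite{Bro66}.
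\end{itemize}

\section{Rigidity of the free product state}\label{sec:rigid}

In this section $(M,\omega)=(A,\phi)*(B,\psi)$. The core is the amalgamated free product $\cM=\cA*_\cD\cB$ of the cores of $A$ and $B$ \cite{Ued99}. Let $P$ and $Q$ be the projections of $L^2(M)$ onto the closed spans of the reduced words which begin with a letter from $A$ and from $B$, respectively. Define $P'$ and $Q'$ in the same way using last letters. We keep these names for the tensor products with $1_{L^2(\cD)}$, which are the corresponding projections for $\cA*_\cD\cB$.

These four projections commute, and $Q'x=(Qx^*)^*$ on $L^2(\cM)$. The projection $Q$ commutes with left multiplication by $\cD$ and with right multiplication by $\cA$. Also
\begin{equation}\label{eq:QaQ}
QaQ=E_\cD(a)Q\qquad(a\in\cA).
\end{equation}

\subsection{Two inequalities in the core}

The first lemma says that if $x$ and $y$ hardly begin in $B$, then $xy^*$ cannot both begin and end in $B$. Identity \eqref{eq:cotlar} is the Cotlar formula of \cite[\S3.1]{MR17}. We include its short proof.

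\begin{lem}\label{lem:cotlar}
For a contraction $x\in\cM\cap L^2(\cM)$, put $\beta(x)=3\|Qx\|_2+\|QQ'(xx^*)\|_2$. Then $\|Qx\|_4^2\le\beta(x)$, and for any two such contractions,
\[
\|QQ'(xy^*)\|_2\le\|Qx\|_2+\|Qy\|_2+\beta(x)^{1/2}\beta(y)^{1/2}.
\]
\end{lem}

\begin{proof}
Let $\cM_0$ be the $*$-algebra spanned by $\cD\cap L^2$ and the reduced words with letters in $L^2$. By Kaplansky density, every contraction in $\cM\cap L^2$ is an $L^2$-limit of contractions in $\cM_0$. The $L^4$-norm is lower semicontinuous under such limits, so we may assume $x,y\in\cM_0$. We claim that
\begin{equation}\label{eq:cotlar}
QQ'(xy^*)=Q\big(x(Qy)^*\big)+Q'\big((Qx)y^*\big)-(1-E_\cD)\big((Qx)(Qy)^*\big).
\end{equation}
It suffices to check this when each of $x,y$ is a reduced word or lies in $\cD$. Then $Qx=\eps_xx$ and $Qy=\eps_yy$ with $\eps_x,\eps_y\in\{0,1\}$. Reduce the product $xy^*$. Each reduced word that appears either begins in the same algebra as $x$ or ends in the same algebra as $y^*$. So
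\[
(Q-\eps_x)(Q'-\eps_y)(1-E_\cD)(xy^*)=0,
\]
which is \eqref{eq:cotlar}.

Next, $0\le E_\cD((Qx)(Qx)^*)\le E_\cD(xx^*)\le1$, so this element has $L^2$-norm at most $\|Qx\|_2$. Taking $y=x$ in \eqref{eq:cotlar} now gives $\|Qx\|_4^2=\|(Qx)(Qx)^*\|_2\le\beta(x)$. The second assertion follows from \eqref{eq:cotlar} and H\"older's inequality.
\end{proof}

The second lemma is a form of Popa's asymptotic orthogonality argument \cite{Pop83}.

\begin{lem}\label{lem:orth}
Let $a_1,\dots,a_k\in\cA$ be contractions and let $x\in L^2(\cM)$. Put $\delta=\max_{i\ne j}\|E_\cD(a_ia_j^*)a_jx\|_2$. Then
\[
\frac1k\sum_{j=1}^k\|Q(a_jx)\|_2^2\le\|x\|_2\left(\frac{\|x\|_2^2}{k}+\delta\|x\|_2\right)^{1/2}.
\]
\end{lem}

\begin{proof}
The sum on the left equals $\langle\sum_ja_j^*Qa_jx,x\rangle$. By \eqref{eq:QaQ},
\[
\Big\|\sum_ja_j^*Qa_jx\Big\|_2^2=\sum_{i,j}\big\langle Q\big(E_\cD(a_ia_j^*)a_jx\big),a_ix\big\rangle\le k\|x\|_2^2+k^2\delta\|x\|_2.\qedhere
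\]
\end{proof}

\subsection{Injective free factors}

The next proposition is the only place in this section where injectivity is used.

\begin{prop}\label{prop:ends}
Suppose that $A$ is injective, and let $e\in A^\phi$ be a projection under the diffuse part of $A$. Then $QQ'(c_ne\xi)\approx0$ for every test sequence $(c_n)$.
\end{prop}

\begin{proof}
Fix a projection $p\in\cD$ with $\Tr(p)=1$, and put $y_n=\lambda_{s_n}ep\in\cA$. Then
\[
\theta_n(y_n)=c_n\lambda_{s_n}\theta_n(ep)\approx c_ne\xi\otimes\lambda_{s_n}p .
\]
So we must show that $QQ'\theta_n(y_n)\approx0$.

Let $e_0$ be the diffuse part of $A$. Choose a state $\chi$ on $Ae_0$ whose centralizer contains a Haar unitary $u$. The copy of $L(\R)$ in $\cA e_0$ associated with $\chi$ commutes with $u$, and it contains finite trace projections $r$ increasing to $e_0$. We have $\|y_n-ry_nr\|_2\le2\|(e_0-r)p\|_2$ for all $n$. Hence it suffices to fix $r$ and prove that $\|QQ'\theta_n(y)\|_2\to0$ uniformly for $y$ in the unit ball of $r\cA r$. By convexity we need only consider unitaries $y$ of $r\cA r$.

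As $|m|\to\infty$ we have $u^m\to0$ weakly. So $E_\cD(u^mxd)=\phi(u^mx)d\to0$ in $L^2$ for $x\in A$ and $d\in\cD\cap L^2$. Approximating $r$ in $L^2$ by sums of elements $xd$, we get $\|E_\cD(u^mr)\|_2\to0$.

Let $\eps>0$. By Lemma \ref{lem:orth} we can choose $k$, and then $m$, so that the unitaries $a_j=u^{jm}r$ of $r\cA r$ satisfy
\begin{equation}\label{eq:avg}
\frac1k\sum_{j=1}^k\|Q(a_jx)\|_2\le\eps\quad\text{for all contractions $x\in\cM$ with }\|x\|_2^2=\Tr(r).
\end{equation}
Let $n$ be so large that $\theta_n$ moves each of $r,a_1,\dots,a_k$ by at most $\eps$ in $L^2$. This condition does not involve $y$.

Now let $y$ be any unitary of $r\cA r$. This algebra is finite and injective, hence hyperfinite. So it has a finite-dimensional unital subalgebra containing unitaries $y',a_1',\dots,a_k'$ within $\eps$ of $y,a_1,\dots,a_k$ in $L^2$. Let $v$ be a Haar distributed random unitary in that subalgebra. Each $a_j'v$ is distributed like $v$, and $\|\theta_n(a_j')-a_j\|_2\le2\eps$. Thus \eqref{eq:avg} gives
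\[
\mathbb E\,\|Q\theta_n(v)\|_2=\frac1k\sum_{j=1}^k\mathbb E\,\big\|Q\big(\theta_n(a_j')\theta_n(v)\big)\big\|_2\le3\eps .
\]
Since $y'v$ is also distributed like $v$, there is a value of $v$ for which $x_1=\theta_n(y'v)$ and $x_2=\theta_n(v)$ satisfy $\|Qx_1\|_2+\|Qx_2\|_2\le6\eps$. We have $x_1x_2^*=\theta_n(y')$ and $x_ix_i^*=\theta_n(r)$. Also $\|QQ'\theta_n(r)\|_2\le\eps$, because $Qr=0$. Lemma \ref{lem:cotlar} yields $\|QQ'\theta_n(y')\|_2\le16\eps$, and so $\|QQ'\theta_n(y)\|_2\le17\eps$.
\end{proof}

\subsection{Finding rigid projections}\label{subsec:rigid}

Let $A$ be injective, and let $e\in A^\phi$ be a non-zero projection under its diffuse part. Put $F=\C e+\C(1-e)$ and $B_F=F*B$, so that $M=A*_FB_F$. Let $\Pi$ and $\Pi'$ be the projections of $L^2(M)$ onto the words which respectively begin and end with a letter from $A\ominus F$. When $e=1$ they are $P$ and $P'$. Set
\[
\cC=eB_Fe\cap M_\eig,\qquad\cC^\circ=\{x\in\cC:\omega(x)=0\}.
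\]
Thus $\cC$ is a $*$-algebra with unit $e$, and $E_F$ vanishes on $\cC^\circ$. For $x\in\cC$, the projection $\Pi$ commutes with $\Pi'$ and $R_x$, and $\Pi'$ commutes with $L_x$. Freeness over $F$ gives
\begin{equation}\label{eq:Pi}
\Pi L_x\Pi=0=\Pi'R_x\Pi'\qquad(x\in\cC^\circ).
\end{equation}
Fix a test sequence, and define
\[
t_n=ec_ne\xi-\frac{\omega(ec_n)}{\omega(e)}\,e\xi,\qquad\eta_n(x)=\Pi\Pi'L_xt_n\quad(x\in\cC).
\]
By Lemma \ref{lem:commute}, $L_xt_n\approx R_xt_n$ for $x\in\cC$. By the same lemma, $e$ is rigid provided that $t_n\approx0$ for every test sequence.

\begin{lem}\label{lem:eta}
With this notation:
\begin{enumerate}
\item[\normalfont{(1)}] $(1-\Pi)(1-\Pi')t_n\approx0$;
\item[\normalfont{(2)}] $\eta_n(xy)\approx0$ for $x,y\in\cC^\circ$;
\item[\normalfont{(3)}] $\Pi L_{xy}t_n\approx R_y\eta_n(x)$ and $\Pi'L_{yx}t_n\approx L_y\eta_n(x)$ for $x\in\cC^\circ$ and $y\in\cC$.
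\end{enumerate}
\end{lem}

\begin{proof}
(1) The range of $1-\Pi$ is the orthogonal sum of $L^2(F)$, $eQL^2(M)$ and $(1-e)QL^2(M)$. The projection onto the second of these is $\omega(e)^{-1}L_eQL_e$. Similar statements hold for $1-\Pi'$. Since $t_n=L_eR_et_n$ is orthogonal to $L^2(F)$, we get
\[
(1-\Pi)(1-\Pi')t_n=\omega(e)^{-2}L_eR_eQQ't_n .
\]
Finally, $QQ't_n\approx QQ'(c_ne\xi)\approx0$ by Lemma \ref{lem:commute} and Proposition \ref{prop:ends}.

(2) By \eqref{eq:Pi} and (1),
\[
\eta_n(xy)\approx\Pi L_x\,\Pi'R_y\,t_n=\Pi L_x\,\Pi'R_y(1-\Pi)(1-\Pi')t_n\approx0 .
\]

(3) Likewise $\Pi L_x(1-\Pi')t_n=\Pi L_x(1-\Pi)(1-\Pi')t_n\approx0$, so $\Pi L_xt_n\approx\eta_n(x)$. Therefore $\Pi L_{xy}t_n\approx R_y\Pi L_xt_n\approx R_y\eta_n(x)$. The other relation is symmetric.
\end{proof}

\begin{prop}\label{prop:three}
If $\dim\cC\ge3$, then $e$ is rigid. This is the case whenever $e\ne1$ and $B^\psi\ne\C$.
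\end{prop}

\begin{proof}
We first show that the span $\mathcal S$ of $\cC^\circ\cC^\circ$ is all of $\cC$. Put $\nu=\omega(e)^{-1}\omega$. For $x,y,z\in\cC^\circ$, expanding $(xy)z=x(yz)$ shows that $\nu(xy)z-\nu(yz)x\in\mathcal S$. Given $z$, use $\dim\cC^\circ\ge2$ to choose $y\ne0$ with $\nu(yz)=0$, and take $x=y^*$. This gives $z\in\mathcal S$. Since $\mathcal S$ also contains $y^*y\notin\cC^\circ$, we get $\mathcal S=\cC$.

By Lemma \ref{lem:eta}(2), $\eta_n(x)\approx0$ for every $x\in\cC$. Write $e$ as a sum of products of two elements of $\cC^\circ$. Then part (3) gives $\Pi t_n\approx0\approx\Pi't_n$, and part (1) gives $t_n\approx0$.

For the last statement, take a projection $f\in B^\psi$ other than $0$ and $1$. The elements $e$, $efe$ and $efefe$ of $\cC$ are linearly independent, because their longest reduced words have different lengths.
\end{proof}

\begin{thm}\label{thm:rigid}
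Let $(M,\omega)=*_{i\in I}(A_i,\phi_i)$ be a free product of at least two injective algebras $A_i\neq\C$, and exclude cases {\rm(i)} and {\rm(ii)} of Theorem \ref{thm:A}.
\begin{enumerate}
\item[\normalfont{(1)}] If no $\phi_i$ is ergodic, then the diffuse part of each $A_i$ is a sum of at most two rigid projections.
\item[\normalfont{(2)}] If some $\phi_i$ is ergodic, then $1$ is rigid.
\end{enumerate}
\end{thm}

\begin{proof}
We apply the preceding results to $A=A_i$ and $B=*_{j\ne i}A_j$.

(1) Since $\phi_i$ is not ergodic, the diffuse part of $A_i$ is a sum of at most two projections of $A_i^{\phi_i}$ different from $1$. These are rigid by Proposition \ref{prop:three}.

(2) An algebra with an ergodic state is diffuse. So we may take $e=1$, and then $t_n=c_n\xi-\omega(c_n)\xi$.

\medskip\noindent
\underline{\textbf{Case 1:}} All the states are ergodic. Then $|I|\ge3$. Let $P_j$ and $P_j'$ project onto the words which begin and end in $A_j$. Lemma \ref{lem:eta}(1), applied to $A_j$, gives
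\[
\|t_n\|^2\le\|P_jt_n\|^2+\|P_j't_n\|^2+o(1).
\]
Summing over three values of $j$ gives $3\|t_n\|^2\le2\|t_n\|^2+o(1)$. So $t_n\approx0$.

\medskip\noindent
\underline{\textbf{Case 2:}} The state $\phi_i$ is ergodic and some $\phi_j$ is not. Here $\cC=B_\eig$. By Proposition \ref{prop:three} we may assume $\dim\cC=2$. Then $\cC=(A_j)_\eig=A_j^{\phi_j}\cong\C^2$, and all states other than $\phi_j$ are ergodic. Take a non-zero $u\in\cC^\circ$, and note that $u$ is invertible. Lemma \ref{lem:eta}(3) gives
\begin{equation}\label{eq:dihedral}
\Pi t_n\approx R_{u^{-1}}\eta_n(u),\qquad\Pi't_n\approx L_{u^{-1}}\eta_n(u).
\end{equation}
Let $\cV$ be the closed span of the spaces $L_xR_y\Pi\Pi'L^2(M)$ with $x,y\in\cC$. It is invariant under $L_x$ and $R_x$ for $x\in\cC$, and it is orthogonal to $\cC\xi$. Its words begin and end with letters from $A_i$ or $\cC^\circ$. Since $t_n\approx\Pi t_n+\Pi't_n-\Pi\Pi't_n$, the distance from $t_n$ to $\cV$ tends to $0$.

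We now bring in another direction. If $A_j\ne\cC$, then $A_j$ is not atomic. In that case let $k=j$, and let $f$ be a minimal projection of $\cC$ under the diffuse part of $A_j$. If $A_j=\cC$, then there is a third index $k$, because case (ii) is excluded, and we let $f=1$.

Let $\Pi_k$, $\Pi_k'$ and $t_n^f$ be the objects of this subsection for the algebra $A_k$ and the projection $f$. Both $\Pi_k$ and $\Pi_k'$ vanish on $\cV$. The vector $t_n^f$ is the component of $L_fR_ft_n$ orthogonal to $f\xi$. So $t_n^f\approx L_ft_n$, and this sequence approaches $\cV$. By Lemma \ref{lem:eta}(1) for $A_k$,
\[
L_ft_n\approx(1-\Pi_k)(1-\Pi_k')t_n^f\approx0 .
\]
If $f=1$ we are done. Otherwise we have $\eta_n(f)\approx0$, and also $\eta_n(u^2)\approx0$ by Lemma \ref{lem:eta}(2). The elements $f$ and $u^2$ span $\cC$, since only the second is invertible. Hence $\eta_n(u)\approx0$. Now \eqref{eq:dihedral} and Lemma \ref{lem:eta}(1) give $t_n\approx0$.
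\end{proof}

\section{States on free Araki--Woods factors}\label{sec:faw}

\subsection{Small automorphisms}

\begin{lem}\label{lem:radial}
Every free Araki--Woods factor can be presented as $\Gamma(H_\R,U)''$ in such a way that, for each $0<r<1$, there are $\vphi$-preserving automorphisms whose implementing unitaries converge weakly to $r^N$.
\end{lem}

\begin{proof}
Write $H_\R=H_0\oplus H_1\oplus H_2$. Here $H_0$ is the space of fixed vectors, $H_1$ is the rest of the almost periodic part, and $H_2$ is the weakly mixing part. Free products of state-preserving maps act letter by letter on reduced words, and $r^N$ is the free product of its restrictions. So we may treat the summands separately, and we may also split $H_0$ into lines.

Replacing $H_1$ by $H_1\otimes L^2_\R[0,1]$ does not change the algebra, by the classification in the almost periodic case. On $H_1\otimes L^2_\R[0,1]$, consider multiplication by $\{\pm1\}$-valued functions on $[0,1]$. On $H_2$, consider even $\{\pm1\}$-valued functions of the generator of $U$. In both cases the underlying measure is non-atomic. So there are orthogonal operators $g_m$ commuting with $U$ such that $g_m\to r$ weakly. Then $\bigoplus_ng_m^{\otimes n}\to r^N$ weakly.

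A line in $H_0$ gives the algebra of a single semicircular element. On it, $r^N$ is the free Ornstein--Uhlenbeck operator, which is doubly stochastic. So \cite{Bro66} applies.
\end{proof}

Fix such a presentation $(\Gamma,\vphi)$, and let $\omega$ be an arbitrary state on $\Gamma$. Put
\[
w_s=[D\omega:D\vphi]_s,\qquad W_s=w_s\Delta_\vphi^{is}.
\]
Then $(W_s)$ is a unitary group on $\cF$ which implements $\sigma^\omega$. If $\theta$ preserves $\vphi$, then $c_s^\theta=\theta(w_s)w_s^*$.

\subsection{Eigenvectors of the relative modular operator}

The next lemma replaces the usual intertwining argument in the core; compare \cite{HR11} and \cite[Corollary 3.2]{HSV19}. Let $E_k$ be the projection of $\cF$ onto $H^{\otimes k}$.

\begin{lem}\label{lem:escape}
Let $q\in\Gamma^\omega$ be a projection such that $W$ has no eigenvector in $q\cF$. Then for every $k\geq0$,
\[
\lim_{S\to\infty}\frac1{2S}\int_{-S}^S\|E_kW_sq\Omega\|^2\,ds=0 .
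\]
\end{lem}

\begin{proof}
Suppose not. Then the Ces\`aro averages of the vector functionals of $W_sq\Omega$ have a weak$^*$ cluster point $\Phi$ on $B(\cF)$ with $\Phi(E_k)>0$. This positive functional is invariant under conjugation by $W_s$, and $\Phi(1-q)=0$. By the mean ergodic theorem, its restriction to $\Gamma$ is $x\mapsto\vphi(qE_{\Gamma^\omega}(x)q)$, which is normal.

Identify $\bigoplus_{n\ge j}H^{\otimes n}$ with $\cF\otimes H^{\otimes j}$. For $K\in B(\cF)$, let $\iota_j(K)$ act as $K\otimes1$ on this subspace and as $0$ on its complement. Note that $\iota_j(E_0)=E_j$. Let $j$ be minimal such that $\Phi\circ\iota_j$ is non-zero on the compact operators. There is then a positive trace-class operator $\varrho\ne0$ with $\Phi(\iota_j(K))=\Tr(\varrho K)$ for all compact $K$.

Let $\cJ$ be the right ideal of $B(\cF)$ generated by the operators $\iota_i(K)$ with $i<j$ and $K$ compact. By the Cauchy--Schwarz inequality, $\Phi$ vanishes on $\cJ$. For $\zeta\in H$ we have
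\[
\ell(\zeta)\iota_i(K)=\iota_i(\ell(\zeta)K),\qquad
\ell(\zeta)^*\iota_i(K)=\iota_i(\ell(\zeta)^*K)+E_{i-1}\ell(\zeta)^*\iota_i(K),
\]
where $E_{-1}=0$. Let $x$ be a polynomial in creation and annihilation operators. By induction on its degree, $x\cJ\subset\cJ$ and $x\iota_j(K)-\iota_j(xK)\in\cJ$ for compact $K$. Using this on both sides, we obtain
\begin{equation}\label{eq:rho}
\Phi(x\iota_j(K)x^*)=\Tr(\varrho\,xKx^*)\qquad(K\text{ compact}).
\end{equation}
Since $\Phi$ is normal on $\Gamma$, both sides are $*$-strongly continuous in $x$ on bounded subsets of $\Gamma$. So \eqref{eq:rho} holds for all $x\in\Gamma$.

Taking $x=q$ gives $\varrho=q\varrho q$. Next take $x=w_s$, and use that $\iota_j$ commutes with conjugation by $\Delta_\vphi^{is}$. This gives
\[
\Tr(\varrho W_sKW_s^*)=\Phi(W_s\iota_j(K)W_s^*)=\Tr(\varrho K),
\]
so $\varrho$ commutes with $W$. An eigenspace of $\varrho$ for a positive eigenvalue is then a finite-dimensional $W$-invariant subspace of $q\cF$. This is a contradiction.
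\end{proof}

\begin{prop}\label{prop:move}
Let $e_1,\dots,e_m\in\Gamma^\omega$ be orthogonal projections with sum $e$. Let $A\subset e\Gamma e$ be an injective $\sigma^\omega$-invariant von Neumann subalgebra with unit $e$, on which $\sigma^\omega$ is not almost periodic. Then some $e_l$ dominates a non-zero projection $q\in\Gamma^\omega$ with the following property. For every neighborhood $\cU$ of $\id$ in $\Aut(\Gamma)$ and every $\eps>0$, the set
\[
\{s\in\R:|\omega(qc^\theta_s)|<\eps\text{ for some }\theta\in\cU\}
\]
has density one.
\end{prop}

\begin{proof}
\underline{\textbf{Step 1:}} Some $e_l$ dominates a non-zero projection $q\in\Gamma^\omega$ such that $W$ has no eigenvector in $q\cF$.

Suppose not. Let $\zeta\in q\cF$ be non-zero with $W_s\zeta=e^{i\kappa s}\zeta$, and let $\zeta=v|\zeta|$ be its polar decomposition in the standard form. By uniqueness of this decomposition, $w_s\sigma_s^\vphi(v)=e^{i\kappa s}v$. Hence $v^*v\in\Gamma^\vphi$, and $vv^*$ is a subprojection of $q$ in $\Gamma^\omega$. The KMS condition gives $\omega(vv^*)=e^\kappa\vphi(v^*v)$. By maximality, we can write $e=\sum_jv_jv_j^*$ for partial isometries $v_j$ of this kind, with exponents $\kappa_j$.

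Let $\Lambda<\R^+$ be a non-trivial countable group containing the numbers $e^{\kappa_j}$ and the eigenvalues of $\Delta_\vphi$. Consider the free Araki--Woods factor
\[
(\tilde\Gamma,\tilde\vphi)=(\Gamma,\vphi)*(T_\Lambda,\vphi_\Lambda).
\]
Its almost periodic part is isomorphic to $(T_\Lambda,\vphi_\Lambda)$, so its centralizer is a $\mathrm{II}_1$ factor. Since $\sum_je^{\kappa_j}\vphi(v_j^*v_j)=\omega(e)\le1$, this centralizer contains orthogonal projections $p_j$ with $\tilde\vphi(p_j)=e^{\kappa_j}\vphi(v_j^*v_j)$.

There are partial isometries $u_j\in\tilde\Gamma$ with
\[
u_j^*u_j=v_j^*v_j,\qquad u_ju_j^*=p_j,\qquad\sigma_s^{\tilde\vphi}(u_j)=e^{i\kappa_js}u_j .
\]
Indeed, there is a non-zero partial isometry with this eigenvalue. Using the centralizer, we can cut it down and move it under any two given non-zero projections of the centralizer. It scales the trace by $e^{\kappa_j}$, so a maximal orthogonal family of such pieces exhausts $v_j^*v_j$ and $p_j$ simultaneously.

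Put $V=\sum_ju_jv_j^*$. Then $V^*V=e$ and $\sigma_s^{\tilde\vphi}(V)=Vw_s$. Therefore $\sigma_s^{\tilde\vphi}(VaV^*)=V\sigma_s^\omega(a)V^*$ for $a\in A$. Theorem \ref{thm:BH} places $VAV^*\oplus\C(1-VV^*)$ inside $\tilde\Gamma_{\mathrm{ap}}$. So $\sigma^\omega$ is almost periodic on $A$, contrary to our assumption.

\medskip\noindent
\underline{\textbf{Step 2:}} Such a projection $q$ has the stated property.

Shrinking $\cU$, we may assume that $\|\theta(q)-q\|_\omega<\eps/2$ for $\theta\in\cU$. For $0<r<1$, let $(\theta_k)$ be the sequence from Lemma \ref{lem:radial}. For $x\in\Gamma$,
\[
\lim_k\|\theta_k(x)-x\|_\vphi^2=2\langle(1-r^N)x\Omega,x\Omega\rangle .
\]
So we can fix $r$ so close to $1$ that $\theta_k\in\cU$ for all large $k$. The $\theta_k$ converge pointwise $\sigma$-weakly to a $*$-preserving contraction $\rho\colon\Gamma\to\Gamma$ with $\rho(x)\Omega=r^Nx\Omega$. For each $s$,
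\[
\limsup_k|\omega(qc_s^{\theta_k})|\le\frac\eps2+\lim_k|\omega(\theta_k(qw_s)w_s^*)|\le\frac\eps2+\|\rho(w_s^*q)\|_\omega .
\]
Since $w_s^*=\Delta_\vphi^{is}W_{-s}$, we have $\|\rho(w_s^*q)\|_\vphi=\|r^NW_{-s}q\Omega\|$. By Lemma \ref{lem:escape}, this tends to $0$ in density. The norms $\|\cdot\|_\vphi$ and $\|\cdot\|_\omega$ define the same topology on the unit ball. So $\|\rho(w_s^*q)\|_\omega<\eps/2$ on a set of density one.
\end{proof}

\subsection{Free products with non-almost periodic states}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}]
Suppose that $M=\Gamma\oplus C$, with $\Gamma$ a free Araki--Woods factor and $C$ finite-dimensional. Suppose also that $(A,\phi)$ is an injective free factor of $M$ whose state is not almost periodic. Let $e$ be the diffuse part of $A$. Then $\sigma^\omega$ is not almost periodic on $Ae$. Moreover $Ae\subset\Gamma$, since a diffuse algebra has no non-zero normal homomorphism into $C$.

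We claim that $e$ is a sum of at most two projections of $M^\omega$, each lying under a rigid projection. For Theorem \ref{thm:A} this is Theorem \ref{thm:rigid}. For Theorem \ref{thm:B}, the projection $e$ is itself rigid by Proposition \ref{prop:three}. Indeed, if $e=1$ then $\cC=B_\eig$ has dimension at least three. If $e\ne1$, we use that $B_\eig\ne\C$ forces $B^\psi\ne\C$.

Apply Proposition \ref{prop:move} to $Ae\subset\Gamma$ and the normalized restriction of $\omega$. Extend automorphisms of $\Gamma$ by the identity on $C$. We obtain a non-zero projection $q\in M^\omega$ under a rigid projection, and a test sequence with $\omega(qc_n)\to0$. This contradicts \eqref{eq:rigid}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Suppose that $(M,\omega)=(A,\phi)*(B,\psi)$ is isomorphic to a free Araki--Woods factor. By Theorem \ref{thm:A}, we may assume that $\psi$ is ergodic or that $B=\C^2$. Fix a projection $p\in\cD$ with $\Tr(p)=1$.

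The restriction of $\phi$ to $A_0$ is ergodic, so $A_0$ is a $\mathrm{III}_1$ factor. Choose a state on $A_0$ whose centralizer contains a Haar unitary, and apply \cite{CS78}. This gives unitaries $u_n\in A_0$ with $\|u_n\phi-\phi u_n\|\to0$ and $\phi(u_n^j)\to0$ for all $j\ne0$. Continuity of the Connes cocycle then gives $u_n^jp\approx pu_n^j$ in $L^2(\cM)$.

Let $q\neq0$ be the projection from Proposition \ref{prop:move}, applied with $e=1$. A set of density one meets every set of positive upper density. So we can choose $\theta_n\to\id$ and $s_n$ such that, for all fixed $j$ and $k$,
\begin{equation}\label{eq:choice}
\omega(qc_n)\to0,\qquad\theta_n(u_n^jp)\approx u_n^jp,\qquad\|[\sigma^\phi_{\pm s_n}(u_n^j),u_n^k]\|_\phi\to0 .
\end{equation}
We will show that $t_n=c_n\xi-\omega(c_n)\xi$ tends to $0$. This implies $|\omega(qc_n)|\to\omega(q)$, which is a contradiction.

Take $s=s_n$ for all $n$, or $s=-s_n$ for all $n$. Dropping the index $n$, write
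\[
u=u_n,\qquad v=\theta_n(\sigma_s^\phi(u)),\qquad d=\theta_n(\lambda_sp).
\]
Then \eqref{eq:choice} gives, in $L^2(\cM)$,
\[
v^jp\approx pv^j,\qquad v^jd\approx du^j,\qquad u^k(v^jp)\approx(v^jp)u^k .
\]

\medskip\noindent
\underline{\textbf{Step 1:}} For $j\ne0$ we have $v^jp\approx PP'(v^jp)$.

The projection $Q$ commutes with right multiplication by $u$. So $\|Q(u^kv^jp)\|_2-\|Q(v^jp)\|_2\to0$ for each $k$. Lemma \ref{lem:orth}, with $a_i=u^i$, gives $\limsup_n\|Q(v^jp)\|_2^2\le k^{-1/2}$ for every $k\geq1$. Hence $Q(v^jp)\approx0$. Taking adjoints gives $Q'(v^jp)\approx0$. Finally $E_\cD(v^jp)=\omega(v^j)p\approx0$, because $\|\omega\circ\theta_n-\omega\|\to0$.

\medskip\noindent
\underline{\textbf{Step 2:}} The vector $Y=Qd$ tends to $0$.

We have $\|Y\|_2\le1$ and $Y\approx pY$, and Lemma \ref{lem:cotlar} gives $\|Y\|_4^2\le4$. Thus $Z_m=Yu^{-m}Y^*$ satisfies $\|Z_m\|_2\le4$. Moreover $PP'Z_m=0$. When $d$ is replaced by an element of the algebra $\cM_0$ from the proof of Lemma \ref{lem:cotlar}, this holds because every reduced word of $Z_m$ begins or ends in $\cB$. The general case follows by approximation, since the resulting products converge in $L^1$ and are bounded in $L^2$.

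By Step 1, for $i\ne j$,
\[
\langle v^{-j}Yu^j,v^{-i}Yu^i\rangle=\Tr(v^{i-j}Z_{i-j})=\Tr(v^{i-j}p\,Z_{i-j})+o(1)=o(1).
\]
On the other hand, for each $j$,
\[
\|Y\|_2^2=\langle du^j,Yu^j\rangle=\langle d,v^{-j}Yu^j\rangle+o(1).
\]
Averaging over $1\le j\le k$ gives $\limsup_n\|Y\|_2^2\le k^{-1/2}$. So $Y\approx0$.

\medskip
Changing the sign of $s$ replaces $d$ by $d^*$. Since $\theta_n(\lambda_{s_n}p)\approx c_n\xi\otimes\lambda_{s_n}p$, Step 2 shows that $Qt_n\approx0\approx Q't_n$. That is, $t_n\approx PP't_n$.

If $\psi$ is ergodic, Proposition \ref{prop:ends} with $A$ and $B$ interchanged gives $PP't_n\approx0$. If $B=\C^2$, take an invertible $b\in B$ with $\psi(b)=0$. Then
\[
R_bt_n\approx PR_bt_n\approx PL_bt_n\approx PL_bPt_n=0 .
\]
In both cases $t_n\approx0$.
\end{proof}

\begin{rem}
In case (i) of Theorem \ref{thm:A}, Proposition \ref{prop:ends} still shows that $c_n-\omega(c_n)$ is asymptotically supported on words which begin in one algebra and end in the other. This is how a hyperbolic element behaves when $A$ fixes one of its ends and $B$ fixes the other. Case (ii) is the dihedral version of the same configuration. We know how to rule it out only under the hypothesis of Theorem \ref{thm:C}. By Proposition \ref{prop:move}, a proof that $1$ is always rigid in these two cases would complete the ``only if'' half of the conjecture.
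\end{rem}

\begin{thebibliography}{HSV19}

\bibitem[Ada90]{Ada90} S. Adams, \emph{Trees and amenable equivalence relations}, Ergodic Theory Dynam. Systems \textbf{10} (1990), 1--14.

\bibitem[BH16]{BH16} R. Boutonnet and C. Houdayer, \emph{Structure of modular invariant subalgebras in free Araki--Woods factors}, Anal. PDE \textbf{9} (2016); arXiv:1602.01741.

\bibitem[Bro66]{Bro66} J. R. Brown, \emph{Approximation theorems for Markov operators}, Pacific J. Math. \textbf{16} (1966), 13--23.

\bibitem[Cha26]{Cha26} S. Chakraborty, \emph{On continuous cores of free Araki--Woods factors}, arXiv:2612.44524.

\bibitem[Con76]{Con76} A. Connes, \emph{Classification of injective factors}, Ann. of Math. \textbf{104} (1976), 73--115.

\bibitem[CS78]{CS78} A. Connes and E. St\o rmer, \emph{Homogeneity of the state space of factors of type $\mathrm{III}_1$}, J. Funct. Anal. \textbf{28} (1978), 187--196.

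\bibitem[Dyk93]{Dyk93} K. J. Dykema, \emph{Free products of hyperfinite von Neumann algebras and free dimension}, Duke Math. J. \textbf{69} (1993), 97--119.

\bibitem[Dyk97]{Dyk97} K. J. Dykema, \emph{Free products of finite-dimensional and other von Neumann algebras with respect to non-tracial states}, Fields Inst. Commun. \textbf{12} (1997), 41--88.

\bibitem[HS90]{HS90} U. Haagerup and E. St\o rmer, \emph{Equivalence of normal states on von Neumann algebras and the flow of weights}, Adv. Math. \textbf{83} (1990), 180--262.

\bibitem[HN]{HN} M. Hartglass and B. Nelson, \emph{Free products of finite-dimensional and other von Neumann algebras in terms of free Araki--Woods factors}, arXiv:1810.01924.

\bibitem[Hou07]{Hou07} C. Houdayer, \emph{On some free products of von Neumann algebras which are free Araki--Woods factors}, Int. Math. Res. Not. (2007), rnm098.

\bibitem[HR11]{HR11} C. Houdayer and \'E. Ricard, \emph{Approximation properties and absence of Cartan subalgebra for free Araki--Woods factors}, Adv. Math. \textbf{228} (2011), 764--802.

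\bibitem[HSV19]{HSV19} C. Houdayer, D. Shlyakhtenko and S. Vaes, \emph{Classification of a family of non-almost-periodic free Araki--Woods factors}, J. Eur. Math. Soc. \textbf{21} (2019), 3113--3142.

\bibitem[MV24]{MV24} A. Marrakchi and S. Vaes, \emph{Ergodic states on type $\mathrm{III}_1$ factors and ergodic actions}, J. Reine Angew. Math. \textbf{809} (2024).

\bibitem[MR17]{MR17} T. Mei and \'E. Ricard, \emph{Free Hilbert transforms}, Duke Math. J. \textbf{166} (2017); arXiv:1605.02125.

\bibitem[Pop83]{Pop83} S. Popa, \emph{Maximal injective subalgebras in factors associated with free groups}, Adv. Math. \textbf{50} (1983), 27--48.

\bibitem[Shl97]{Shl97} D. Shlyakhtenko, \emph{Free quasi-free states}, Pacific J. Math. \textbf{177} (1997), 329--368.

\bibitem[Ued99]{Ued99} Y. Ueda, \emph{Amalgamated free product over Cartan subalgebra}, Pacific J. Math. \textbf{191} (1999), 359--392.

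\bibitem[Ued11]{Ued11} Y. Ueda, \emph{On type $\mathrm{III}_1$ factors arising as free products}, Math. Res. Lett. \textbf{18} (2011), 909--920.

\bibitem[Ued16]{Ued16} Y. Ueda, \emph{Discrete cores of type III free product factors}, Amer. J. Math. \textbf{138} (2016), 367--394.

\end{thebibliography}

\end{document}
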